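\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\title{$E_\infty$-Rings on Moduli Spaces of Calabi--Yau Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fpb}{\overline{\mathbb{F}}_p}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}^\infty}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fU}{\mathfrak{U}}
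\newcommand{\Ha}{\operatorname{Ha}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\rightiso}{\stackrel{\cong}{\rightarrow}}

\begin{document}

\begin{abstract}
We determine when the Artin--Mazur formal group of a versal family of Calabi--Yau $n$-folds with large monodromy, $n\ge 3$, is the formal group of an even periodic $E_\infty$-ring. If $p>n+2$ and some fibre has finite height greater than one, this happens exactly when the second Hasse invariant of the family is invertible. As an application, we show that the moduli stack of quintic threefolds of finite height carries no analogue of the sheaf of topological modular forms, and we construct such a sheaf on the largest open substack where one can exist beyond height one. The same holds for Calabi--Yau hypersurfaces of every higher dimension.
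\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One-dimensional formal groups are the main channel through which algebraic geometry enters stable homotopy theory, and Calabi--Yau varieties are a natural source of them. Artin and Mazur \cite{am} attach to a Calabi--Yau $n$-fold $X$ a formal group $\Phi$ with Lie algebra $H^n(X,\cO_X)$. For $n=1$ this is the formal group of an elliptic curve. The Goerss--Hopkins--Miller theorem \cite{dfhh} realises it by a sheaf of $E_\infty$-rings on the moduli stack, whose global sections are the spectrum of topological modular forms.

Elliptic curves only reach height two, and it is a long-standing question whether Calabi--Yau varieties of higher dimension support a similar theory. This is a case of the realisation problem formulated by Goerss \cite{goerss}, and the hoped-for spectra go by the names of K3 cohomology and Calabi--Yau cohomology \cite{nlab,nogami}. For K3 surfaces, Szymik constructed ring spectra up to homotopy \cite{sz1} and $E_\infty$-structures over the local moduli spaces of ordinary surfaces \cite{sz2}. The main general tool for going further is Lurie's theorem \cite{bl,dav,lur}, which needs a one-dimensional $p$-divisible group controlling the deformation theory. It is not evident how to attach one to a Calabi--Yau family, as Propp discusses for K3 surfaces \cite{propp}. For $n\ge3$ we know of no earlier result in either direction.

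In this paper we answer the question for $n\geq3$, for families with large monodromy. There is no such sheaf on the moduli stack of Calabi--Yau hypersurfaces of finite height. There is one on the complement of a certain divisor, and this is the best possible.

To state the results, fix $n\ge3$ and a prime $p>n+2$. In \S\ref{S2} we study the filtered $F$-crystal $H$ in the middle cohomology of a versal Calabi--Yau family $X$ over a smooth $p$-adic base $R$ of relative dimension $r$. It has Hasse invariants $\Ha_1,\dots,\Ha_n$, where $\Ha_j$ records whether the Newton polygon passes through the $j$-th vertex of the Hodge polygon. The first vanishes exactly where $\Phi$ has height greater than one. We call the family \emph{large} (\ref{large}) if, essentially, it is generically ordinary with full symplectic or orthogonal monodromy. In \S\ref{S3} we prove our main theorem.

\begin{thm*}
Let $X/R$ be a large versal Calabi--Yau family over a connected base, and suppose that some fibre has height $h$ with $1<h<\infty$. Then $\Phi$ is the formal group of an even weakly periodic $E_\infty$-ring with $\pi_0=R$ if and only if $\Ha_2$ is invertible on $\Spec R/p$.
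\end{thm*}

The obstruction is global. The zeros of $\Ha_2$ typically have height one, so nothing happens to $\Phi$ there. They matter only because the same family has a fibre of higher height somewhere else.

For existence, we use the Rees construction to find a quotient of $H$ with only two Hodge weights wherever $\Ha_2$ is invertible. It is the crystal of a $p$-divisible group of dimension one and height $r+1$, whose formal group we identify with $\Phi$, and Lurie's theorem applies. Where $\Ha_1$ is also invertible, this group encodes the canonical coordinates of Deligne \cite{del}, whose Calabi--Yau versions are developed by Achinger--Zdanowicz \cite{az} and Brantner--Taelman \cite{brt}. Higher Hasse--Witt conditions and the associated Frobenius lifts also appear in work of Beukers--Vlasenko \cite{bv}.

For the converse we start, as Lawson and Naumann do for $BP\langle2\rangle$ \cite{ln}, from the lift of Frobenius $\psi$ given by power operations. It converges a little way into the locus $\Ha_1=0$ and comes with an isogeny $\Phi\to\psi^*\Phi$. We measure the failure of $\psi$ to preserve the Hodge line by a section $\theta$ of $H$. The isogeny forces $\theta$ into a certain horizontal subbundle, and a fibre of height $h\geq2$ forces this subbundle to have corank at least two. On the other hand, the Yukawa coupling prevents $\theta$ from lying too deep in the slope filtration. D'Addezio's parabolicity theorem \cite{da2} then leaves only one possibility: the subbundle is the part of slope at most $n-2$. That part therefore extends to every point of the base, which says that $\Ha_2$ has no zeros.

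Now let $\fM$ be the $p$-adic formal moduli stack of smooth hypersurfaces of degree $n+2$ in $\bP^{n+1}$, and let $\fM^\circ$ be the dense open substack where $\Ha_2$ is invertible.

\begin{thm*}
\begin{enumerate}
\item There is a sheaf of $E_\infty$-rings on $\fM^\circ$ realising $\Phi$.
\item An open substack of $\fM$ containing a point of height $1<h<\infty$ carries such a sheaf if and only if it is contained in $\fM^\circ$.
\item There is no such sheaf on the locus of finite height, or even on the locus of height at most two.
\end{enumerate}
\end{thm*}

For quintic threefolds this covers every $p\ge7$. On the locus of height at most two $\Phi$ is Landweber exact, so the ring spectra do exist up to homotopy, and it is the $E_\infty$-structure that fails. We also check (\ref{nonvacuous}) that $\fM^\circ$ contains points of height two when $p$ is large, so the sheaf in (1) goes beyond height one. We make no claim about K3 surfaces, for which the Yukawa argument breaks down, or about the primes $p\le n+2$.

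\section{Crystals and formal groups of Calabi--Yau families}
\label{S2}

\subsection{Calabi--Yau families}

\subsubsection{}
Throughout, $n\ge3$ and $p>n+2$. A \emph{base ring} is the $p$-adic completion $R$ of a smooth $\Zp$-algebra such that $R/p$ is a domain. We write $\Omega$ for its module of continuous differentials, and by a \emph{point} we mean a closed point of $\Spec R/p$.

\subsubsection{}
Let $X/R$ be smooth and projective of relative dimension $n$. Suppose that its geometric fibres are connected, with trivial canonical bundle and $H^i(\cO)=0$ for $0<i<n$. Suppose also that its Hodge cohomology is locally free and its Hodge--de Rham spectral sequence degenerates. Then $H^n_{dR}(X/R)$ is a filtered $F$-crystal, with Hodge filtration $F^\bullet$, connection $\nabla$ and Frobenius $\varphi$.

A \emph{Calabi--Yau family} is such an $X$ together with a direct summand $H$ of this filtered $F$-crystal which contains $F^n$ and on which the cup product $\langle\ ,\ \rangle$ is perfect. In practice $H$ is the primitive cohomology. From now on $F^\bullet$ denotes the filtration of $H$. We put $h^i=\rk\gr^i_F$, so that $h^0=h^n=1$, and $r=h^1=h^{n-1}$. The family is \emph{versal} if $\nabla$ induces an isomorphism
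$$F^n\otimes(\gr_F^{n-1})^\vee\rightiso\Omega .$$

\subsubsection{}
\label{rees}
Since $n\le p-2$, the crystal $H$ is strongly divisible \cite[6.2]{fal}. We use this in the form given in \cite[\S2.4]{lov}. Setting the parameter of the Rees module of $F^\bullet$ equal to $p$ gives the lattice
$$\widetilde H=\sum_i p^{-i}F^i\subset H[1/p],$$
and for every lift of Frobenius $\sigma$ on $R$ the map $\varphi$ is an isomorphism $\sigma^*\widetilde H\rightiso H$.

\subsubsection{}
\label{pd}
We will also need Frobenius in a more flexible form. Let $B$ be a $p$-adically complete, $p$-torsion-free ring, and let $J\subset B$ be an ideal with divided powers containing $p$. Suppose that $x,y:R\to B$ satisfy $y(a)\equiv x(a)^{p^e}\bmod J$ for all $a$. Evaluating the $F$-crystal on $B\to B/J$ gives a linear map
$$\varphi^e:y^*H\to x^*H$$
which multiplies the pairing by $p^{ne}$ and is functorial in $(B,J)$.

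\subsection{Hasse invariants and the Hodge--Newton filtration}

\subsubsection{}
\label{hasse}
Let $C_j\subset H/p$ be the image of $H\cap p^{-j}\varphi(\sigma^*H)$. This is the conjugate filtration. It is horizontal and independent of $\sigma$, and $C_j^\perp=C_{n-1-j}$. Under the isomorphism $\sigma^*\gr_F(H/p)=\sigma^*\widetilde H/p\cong H/p$ it corresponds to the sum of the graded pieces of degree at most $j$. For $1\le j\le n$ we define
$$\Ha_j=\det\big(C_{j-1}\to H/(F^j+pH)\big),$$
a section of a line bundle on $\Spec R/p$.

Put $\rho_j=h^0+\dots+h^{j-1}$ and $\nu_j=\sum_{i<j}ih^i$. At a point $s$, in a basis adapted to $F^\bullet$, the reduction of $p^{-\nu_j}\wedge^{\rho_j}\varphi$ has a single nonzero column, whose diagonal entry is $\Ha_j(s)$. Hence $\Ha_j(s)\ne0$ if and only if the Newton polygon at $s$ passes through the vertex $(\rho_j,\nu_j)$ of the Hodge polygon. Both polygons are symmetric, so $\Ha_j$ and $\Ha_{n+1-j}$ have the same zeros.

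The next lemma is a relative form of Katz's Hodge--Newton decomposition \cite{katz1}.

\begin{lem}
\label{hn}
Suppose $\Ha_{j+1}$ is invertible. There is a unique submodule $U_j\subset H$ with $H=U_j\oplus F^{j+1}$ and $\varphi(\sigma^*U_j)\subset U_j$. It is horizontal and independent of $\sigma$. With the induced filtrations, $U_j$ and $H/U_j$ are strongly divisible, with weights in $[0,j]$ and $[j+1,n]$ respectively.
\end{lem}
\begin{proof}
The complements $U$ of $F^{j+1}$ form a torsor under $\Hom(H/F^{j+1},F^{j+1})$, so they form a complete metric space for the $p$-adic distance. For any such $U$ the decomposition $H=U\oplus F^{j+1}$ respects the filtration. Thus $\widetilde U=\sum_ip^{-i}(U\cap F^i)$ is a direct summand of $\widetilde H$ contained in $p^{-j}U$. By (\ref{rees}), $T(U)=\varphi(\sigma^*\widetilde U)$ is a direct summand of $H$ lifting $C_j$. As $\Ha_{j+1}$ is invertible, it is again a complement of $F^{j+1}$.

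If $U'$ is the graph of $u:U\to p^mF^{j+1}$, then $\widetilde U'$ is the graph of $u$ on $\widetilde U$, and
$$u(\widetilde U)\subset p^{m-j}F^{j+1}\subset p^{m+1}\widetilde H .$$
So $T$ is a contraction and has a unique fixed point $U_j$. A complement is fixed by $T$ exactly when it is stable under $\varphi$. The equality $T(U_j)=U_j$ gives the last assertion.

Let $\beta:U_j\to(H/U_j)\otimes\Omega$ be the linear map induced by $\nabla$. It commutes with Frobenius, and $\varphi$ is divisible by $p^{j+1}$ on $H/U_j$. Since $U_j\subset p^{-j}\varphi(\sigma^*U_j)$, if $\beta$ is divisible by $p^m$ then it is divisible by $p^{m+1}$. Hence $\beta=0$. So $U_j$ is a sub-$F$-crystal, and uniqueness shows that it does not depend on $\sigma$.
\end{proof}

In particular, at every point $U_j$ has slopes at most $j$ and $H/U_j$ has slopes at least $j+1$.

\subsection{The logarithm of the Artin--Mazur formal group}

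\subsubsection{}
By \cite{am}, the functor $I\mapsto H^n(X,1+\cO_X\otimes I)$ on nilpotent $R$-algebras is a one-dimensional formal group $\Phi$ with Lie algebra $H^n(X,\cO_X)=H/F^1$. The pairing identifies its cotangent line with $F^n$. The \emph{height} of a point is the height of $\Phi$ there, and it equals one exactly when $\Ha_1\neq0$.

In this subsection we assume that $F^n$ is free and choose a coordinate $t$ on $\Phi$. Let $\omega\in F^n$ correspond to $dt$, and let $L(t)=t+\cdots\in R[1/p][[t]]$ be the logarithm. We lift the coefficients of $L$ to de Rham cohomology, adapting the method of expansion coefficients of Katz \cite{katz2} and Stienstra \cite{sti}.

\begin{lem}
\label{gamma}
There are horizontal elements $\gamma_m\in H\otimes\Qp/\Zp$, for $m\geq1$, such that
$$m\gamma_m=0,\qquad \varphi(\sigma^*\gamma_m)=p\gamma_{pm},\qquad \sum_m\langle\omega,\gamma_m\rangle t^m\equiv L(t)\bmod R[[t]].$$
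\end{lem}
\begin{proof}
We work on the formal completion of $X$. The coordinate corresponds to compatible classes $\xi_N\in H^n(X,1+t\cO_X[t]/t^N)$. For a local section $u$ of this sheaf write $\log u=\sum_{m<N}\lambda_m(u)t^m$, with $\lambda_m(u)\in\cO_X[1/p]$. The form $d\log u$ has integral coefficients, so $m\lambda_m(u)$ and $d\lambda_m(u)$ are integral. Thus $\lambda_m$ defines a map of sheaves
$$1+t\cO_X[t]/t^N\to\cH^0\big(\Omega^\bullet_{X/\Zp}\otimes m^{-1}\Zp/\Zp\big).$$
Apply it to $\xi_N$, pass to the hypercohomology of this complex, then to $H^n_{dR}(X/R)\otimes\Qp/\Zp$, and project to $H$. Call the result $\gamma_m$. It is killed by $m$, and it is horizontal because it comes from de Rham cohomology relative to $\Zp$.

On $H^n$ the map $\log$ induces a homomorphism from $\Phi$ to its Lie algebra with $p$ inverted, which is the identity to first order. It is therefore the logarithm of $\Phi$, and this gives the last formula.

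Finally, crystalline Frobenius acts on the sheaf $\cH^0$ through any local lift $\tau$ of the Frobenius of $X/p$. We have $(\tau u)(t^p)\equiv u(t)^p\bmod p$, so the logarithm of the quotient is integral. Its coefficient of $t^{pm}$ is $\tau\lambda_m(u)-p\lambda_{pm}(u)$, and the middle formula follows.
\end{proof}

\subsubsection{}
\label{ell}
For $x:R\to B$ as in (\ref{pd}), define a $B$-linear map
$$\ell_x:x^*H\to B[1/p][[t]]\,/\,B[[t]],\qquad \ell_x(\eta)=\sum_m\langle\eta,x^*\gamma_m\rangle t^m.$$
It commutes with base change in $B$ and sends $\omega$ to the logarithm of $x^*\Phi$. Being horizontal, the $\gamma_m$ are sections of the crystal. So in the situation of (\ref{pd}) we have $\varphi^e(y^*\gamma_m)=p^ex^*\gamma_{p^em}$. Since also $p^e\gamma_m=0$ when $p^e\nmid m$, we obtain
\begin{equation}
\label{star}
p^e\,\ell_x(\varphi^e\eta)(t)=p^{ne}\,\ell_y(\eta)(t^{p^e})\qquad(\eta\in y^*H).
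\end{equation}

The next lemma is where fibres of higher height enter our argument.

\begin{lem}
\label{corank}
Let $K/\Qp$ be finite, and let $x:R\to\cO_K$ reduce to a point of height $h$ with $1<h<\infty$. Then the kernel of $\ell_x$ has corank at least two in $x^*H$.
\end{lem}
\begin{proof}
Let $W\subset\cO_K$ be the Witt vectors of the residue field, with Frobenius $\sigma$. For $e$ large, the map $a\mapsto x(a)^{p^e}\bmod p$ factors through the residue field, and we lift it to $y:R\to W$. Let $L_0$ be the logarithm of $y^*\Phi$. Applying (\ref{star}) to $(y,e)$ and to $(\sigma y,e+1)$, we find that the image of $\ell_x$ contains $L_0(t^{p^e})$ and $(\sigma L_0)(t^{p^{e+1}})$, each multiplied by a power of $p$. It is enough to show that these are linearly independent over $\cO_K$.

If not, expanding a relation in a $W$-basis of $\cO_K$ gives $a,b\in W$, not both zero, with
$$aL_0(t)+b(\sigma L_0)(t^p)\in W[[t]].$$
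Let $c_i$ be the coefficient of $t^{p^i}$ in $L_0$, so that $ac_{i+1}+b\sigma(c_i)\in W$. The zeros of $L_0$ are the torsion points of a formal group of height $h$ over $W$. Its Newton polygon therefore has vertices $(p^{hj},-j)$, and $\ord_p c_{hj}=-j$. In particular $a$ and $b$ are both nonzero. For $j$ large, $h$ successive applications of the relation give
$$-1=\ord_p c_{h(j+1)}-\ord_pc_{hj}=h\,\ord_p(b/a),$$
which is impossible as $h\ge2$.
\end{proof}

\subsection{Families with large monodromy}

\subsubsection{}
\label{large}
Let $G$ be the symplectic or special orthogonal group of a fibre of $H[1/p]$, according as $n$ is odd or even. We call a Calabi--Yau family \emph{large} if:
\begin{enumerate}
\item no $\Ha_j$ vanishes identically;
\item $H[1/p]$ comes from an overconvergent $F$-isocrystal on $\Spec R/p$, whose geometric monodromy group over every dense open subset contains $G$;
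\item all of $h^0,\dots,h^n$ are nonzero, and $h^{n/2}\ne2$ if $n$ is even.
\end{enumerate}
For a large family, let $\Spf S\subset\Spf R$ be the \emph{ordinary locus}, where all $\Ha_j$ are invertible. Then $S$ is again a base ring, and $U_0\subset\dots\subset U_n=H_S$ is the slope filtration. We write $\gr_i=U_i/U_{i-1}$. On this quotient $p^{-i}\varphi$ is an isomorphism.

\begin{lem}
\label{parabolic}
For a large family:
\begin{enumerate}
\item every nonzero $\nabla$-stable $S[1/p]$-submodule of $H_S[1/p]$ is one of the $U_j[1/p]$;
\item the module $E=\gr_{n-2}\otimes\gr_n\otimes(\gr_{n-1}^\vee)^{\otimes2}$ has no nonzero horizontal element.
\end{enumerate}
\end{lem}
\begin{proof}
Consider an overconvergent $F$-isocrystal with constant slopes on a smooth connected variety. D'Addezio's theorem \cite[1.1.1]{da2} says that the monodromy group of the underlying convergent isocrystal is the stabiliser of the slope filtration in the overconvergent monodromy group. So the monodromy group of $H_S[1/p]$ contains the parabolic subgroup $P\subset G$ stabilising $U_\bullet$.

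A Levi subgroup of $P$ is $\prod_{i<n/2}GL(h^i)$, times $SO(h^{n/2})$ when $n$ is even. By condition (3), the graded pieces are irreducible and pairwise non-isomorphic representations of it. The nilradical of the Lie algebra of $P$ maps each piece nontrivially to the one below. Hence every nonzero $P$-stable subspace is a step of the filtration, which gives (1).

The factor $GL(h^0)=GL(1)$ acts nontrivially on $\gr_n$. It acts trivially on $\gr_{n-1}$ and $\gr_{n-2}$, because $n-2>0$. This gives (2).
\end{proof}

\begin{prop}
\label{yukawa}
Let the family be large and versal, and let $\psi$ be any lift of Frobenius on $S$. Then $\varphi(\psi^*F^n)$ is not contained in $(F^n\oplus U_{n-3})[1/p]$.
\end{prop}
\begin{proof}
Put $Q=(H_S/U_{n-3})[1/p]$. The submodules $U_i\cap F^i$ split it as
$$Q=Q_{n-2}\oplus Q_{n-1}\oplus Q_n,\qquad Q_i\cong\gr_i[1/p].$$
By Griffiths transversality, $\nabla$ is the sum of the connections on the $\gr_i$ and linear maps $\kappa_i:Q_i\to Q_{i-1}\otimes\Omega$ for $i=n-1,n$. By versality, $\kappa_n$ induces an isomorphism
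$$\iota:Q_n\otimes Q_{n-1}^\vee\rightiso\Omega[1/p].$$
Moreover $\kappa_{n-1}\ne0$, since otherwise $F^{n-1}$ would be horizontal, contrary to (\ref{parabolic}). So the Yukawa coupling $Y=(1\otimes\iota^{-1})\kappa_{n-1}$ is a nonzero element of $E[1/p]$.

Suppose for a contradiction that $\varphi$ preserves $Q_n$. We have $\nabla\varphi=(\varphi\otimes d\psi)\nabla$. Apply this to $Q_n$ and take the component in $Q_{n-2}\otimes\Omega$. We find
$$(\varphi'\otimes d\psi)\circ\psi^*\kappa_n=0,$$
where $\varphi':\psi^*Q_{n-1}\to Q_{n-2}$ is the corresponding component of $\varphi$. The map $d\psi:\psi^*\Omega\to\Omega$ is injective, because $\psi$ is finite and flat and $S$ is a domain of characteristic zero. Since $\iota$ is an isomorphism, it follows that $\varphi'=0$.

Thus $\varphi$ preserves each $Q_i$, and so it commutes with $\kappa_n$ and $\kappa_{n-1}$ separately. Hence $Y$ is fixed by Frobenius. Now Frobenius preserves the lattice $E$ and $d\psi$ is divisible by $p$, so the equation $\nabla Y=(\varphi\otimes d\psi)\nabla Y$ forces $\nabla Y=0$. This contradicts (\ref{parabolic}).
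\end{proof}

\section{$E_\infty$-rings on moduli of Calabi--Yau varieties}
\label{S3}

\subsection{Realisations}

\subsubsection{}
A \emph{realisation} of a Calabi--Yau family over $R$ is an even weakly periodic $E_\infty$-ring $A$ with $\pi_0A=R$ whose formal group $\Spf A^0(\CP)$ is isomorphic to $\Phi$. If $f\in R$ is nonzero modulo $p$, then the $p$-completion of $A[1/f]$ is a realisation over the completion of $R[1/f]$.

A \emph{chart} of a smooth $p$-adic formal Deligne--Mumford stack $\fU$ is an \'etale map $\Spf R\to\fU$ with $R$ a base ring. A realisation of a family over $\fU$ is an \'etale sheaf of $E_\infty$-rings whose value on every chart is a realisation, compatibly with restriction.

\begin{thm}
\label{main}
Let $X/R$ be a large versal Calabi--Yau family having a point of height $h$ with $1<h<\infty$. Then $X/R$ has a realisation if and only if $\Ha_2$ is invertible.
\end{thm}

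We prove existence in \S\ref{exist} and the converse in \S\ref{power} and \S\ref{obstruction}.

\subsection{Existence}
\label{exist}
Here the family need not be large.

\begin{prop}
\label{pdiv}
Let $X/R$ be a versal Calabi--Yau family with $\Ha_2$ invertible. There is a canonical $p$-divisible group $\Psi$ over $R$, of dimension one and height $r+1$, such that:
\begin{enumerate}
\item over the completed strict henselisation at any point, $\Psi$ is the universal deformation of its special fibre;
\item the formal group $\widehat\Psi$ of $\Psi$ is canonically isomorphic to $\Phi$.
\end{enumerate}
\end{prop}
\begin{proof}
By (\ref{hasse}), $\Ha_{n-1}$ is invertible, so (\ref{hn}) provides $D=H/U_{n-2}$. Give it the Frobenius $p^{1-n}\varphi$ and the submodule $F^n$. It is then strongly divisible with weights $0$ and $1$. In other words, it is a Dieudonn\'e crystal on $R/p$ with a lift of its Hodge filtration.

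Dieudonn\'e crystals over a smooth variety over a perfect field are anti-equivalent to $p$-divisible groups \cite[Main Theorem 1]{dj1}. As $p>2$, lifts from $R/p$ to $R$ correspond to lifts of the Hodge filtration \cite{mes}. We obtain $\Psi$, with cotangent line $F^n$. Its Kodaira--Spencer map is an isomorphism by versality, which proves (1).

Both $\widehat\Psi$ and $\Phi$ have cotangent line $F^n$. So over $R[1/p]$ there is a unique isomorphism between them which is the identity on $F^n$, and we must show that it is integral. This is a local question, so we may assume that $F^n$ is free. An element of $R[1/p]$ lies in $R$ if it is integral at all $W(\Fpb)$-points lying over a dense open subset of $\Spec R/p$. By (1), $\Psi$ is ordinary on a dense open subset. There $H$ has a slope equal to $n$, so $\Ha_n$ and $\Ha_1$ are invertible. We may therefore pull back to $W=W(\Fpb)$ at a point where $U_0$ and $U_{n-1}=U_0^\perp$ exist and both formal groups have height one.

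Choose a basis $e$ of $U_0$ with $\varphi e=e$, and scale the coordinate on $\Phi$ so that $\langle\omega,e\rangle=1$. The Dieudonn\'e module of $\widehat\Psi$ is $H/U_{n-1}$, and in it $p^{1-n}\varphi(\omega)=p\omega$. Hence $\omega$ is the pullback of $dT/T$ under an isomorphism $\widehat\Psi\cong\widehat{\mathbb G}_m$. It remains to prove the same for $\Phi$.

On $H/U_0$ the map $\varphi$ is divisible by $p$. In $(H/U_0)\otimes\Qp/\Zp$ we have $p\gamma_m=0$ for $p\nmid m$, and $p\gamma_{pm}=(p^{-1}\varphi)(p\gamma_m)$ by (\ref{gamma}). By induction, $p\gamma_m$ lies in $U_0\otimes\Qp/\Zp$ for every $m$. Thus $\sum p\gamma_mt^m=pL(t)e$, and (\ref{gamma}) shows that
$$(\sigma L)(t^p)-pL(t)$$
has bounded coefficients.

Choose an isomorphism $T:\Phi\cong\widehat{\mathbb G}_m$, and write $L=w\log T$ with $w\in W^\times$. The series $(\sigma\log T)(t^p)-p\log T$ is integral, so $(\sigma w-w)\log T$ is bounded. As $\log T$ is unbounded, $w\in\Zp^\times$. Then $T^w$ is the required isomorphism.
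\end{proof}

\subsubsection{}
\label{lurie}
Recall Lurie's theorem, which is stated in \cite[8.1.4]{bl} and proved in \cite{dav} from the results of \cite{lur}. Let $\fU$ be a separated formal Deligne--Mumford stack of finite type over $\Zp$. Suppose it carries a one-dimensional $p$-divisible group of constant height satisfying (\ref{pdiv} (1)). Then there is an \'etale sheaf of $E_\infty$-rings on $\fU$ whose values on affines are even and weakly periodic, with $\pi_0$ the structure sheaf and with formal group that of the $p$-divisible group.

The constructions in (\ref{pdiv}) are canonical, so they descend to stacks. Hence any versal Calabi--Yau family with $\Ha_2$ invertible, over a base ring or over such a stack, has a realisation.

\subsection{Power operations}
\label{power}

\subsubsection{}
Let $A$ be a realisation of a large versal family, and assume that $F^n$ is free. Choose a $p$-typical coordinate $t$ on $\Phi$. Then $[\zeta](t)=\zeta t$ for $\zeta\in\mu_{p-1}(\Zp)$, and
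$$[p](t)=t\,g(t^{p-1}),\qquad g(y)=p+vy+g_2y^2+\cdots\in R[[y]].$$
Modulo $p$, the element $v$ has the same zeros as $\Ha_1$.

Let $B$ be the $p$-adic completion of the subring $R[p/v^4]\subset R[1/v]$, and let $J=(p/v)B$. The ring $B$ is $p$-torsion-free and $p\in J$. Since $(p/v)^2\in pB$ and $\ord_p(j!)\le(j-1)/2$, the ideal $J$ has divided powers. As $v$ is a unit in $S$, there is a natural map $B\to S$, which takes $J$ into $pS$.

\begin{lem}
\label{psi}
There are a ring homomorphism $\psi:R\to B$ and a homomorphism of formal groups $\alpha:\Phi_B\to\psi^*\Phi$ such that $\psi(a)\equiv a^p$ for all $a\in R$ and $\alpha(t)\equiv t^p$, both modulo $J$.
\end{lem}
\begin{proof}
We use the standard properties of the total power operation $A^0(Z)\to A^0(Z\times BC_p)$, for which see \cite[\S3]{ahs}. It is natural in the space $Z$, multiplicative, and additive modulo the image of the transfer. Its restriction to $Z$ is the $p$-th power, and it factors through $A^0(Z\times B\Sigma_p)$.

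Let $Z$ be a finite product of copies of $\CP$. Since $[p](x)$ is not a zero divisor,
$$A^0(Z\times BC_p)=A^0(Z)[[x]]/[p](x),$$
and the image of the transfer is generated by $g(x^{p-1})$. The normaliser of $C_p$ acts through the substitutions $x\mapsto\zeta x$. Putting $y=x^{p-1}$, we obtain natural ring homomorphisms
$$P:A^0(Z)\to A^0(Z)[[y]]/g(y),\qquad P(a)\equiv a^p\bmod(p,y).$$
Naturality for the base point and the multiplication of $\CP$ shows that $P(t)$ has no constant term and defines a homomorphism $\Phi\to P^*\Phi$.

It remains to find a root $y_0\in J$ of $g$. Indeed $y_0^2$ then lies in $pB$, so we may substitute $y=y_0$ in $P$ to get $\psi$ and $\alpha$. Writing $y_0=(p/v)u$, the equation $g(y_0)=0$ becomes
$$u=-1-\frac p{v^2}\sum_{j\ge2}g_j\Big(\frac pv\Big)^{j-2}u^j .$$
Since $(p/v^2)^2\in pB$, this can be solved in $B$ by iteration.
\end{proof}

The root $y_0$ cuts out the usual canonical subgroup. The composite $R\to B\to S$ of $\psi$ with the natural map lifts Frobenius. It therefore extends uniquely to a lift of Frobenius on $S$, which we also call $\psi$.

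\subsubsection{}
Let $\cK\subset H\otimes_RB$ be the kernel of the map $\ell$ of (\ref{ell}), taken for the structure map $R\to B$. Using (\ref{pd}), define
$$\theta=p\,\varphi(\psi^*\omega)-p^n\alpha'(0)\,\omega\in H\otimes_RB.$$

\begin{lem}
\label{theta}
We have $\theta\in\cK$. The $S[1/p]$-submodule $N\subset H_S[1/p]$ spanned by the image of $\cK$ is stable under $\nabla$.
\end{lem}
\begin{proof}
Since $\alpha$ is a homomorphism, $(\psi L)(\alpha(t))=\alpha'(0)L(t)$. All derivatives of $\psi L$ are integral, and $\alpha(t)-t^p$ lies in the divided power ideal $tJ[[t]]$. So Taylor's formula gives
$$(\psi L)(\alpha(t))\equiv(\psi L)(t^p)\bmod B[[t]].$$
Combining this with (\ref{star}), we get
$$\ell(p\,\varphi(\psi^*\omega))=p^n(\psi L)(t^p)=p^n\alpha'(0)\,\ell(\omega),$$
so $\theta\in\cK$.

If $\partial$ is a derivation of $R$, then $v\partial$ preserves $R[p/v^4]$ and extends to $B$. As the $\gamma_m$ are horizontal, $\cK$ is stable under $v\nabla_\partial$. Since $v$ is a unit in $S$, the second assertion follows.
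\end{proof}

\subsection{The obstruction}
\label{obstruction}

\subsubsection{}
We compare $B$ with $S$ by restricting to formal curves. Let $W$ be the Witt vectors of a finite field, let $\cO_\cE$ be the $p$-adic completion of $W((z))$, and put $\cE=\cO_\cE[1/p]$. For $0<\epsilon<1$, let $\cA_\epsilon\subset\cO_\cE$ consist of the series $\sum a_jz^j$ with $|a_j|\epsilon^j\le1$ for all $j$. This is the ring of functions bounded by $1$ on the annulus $\epsilon<|z|<1$, and it is $p$-adically complete. The union $\cE^\dagger$ of the rings $\cA_\epsilon[1/p]$ is a field. It is contained in the Robba ring $\cR$, and $\cR^\times=(\cE^\dagger)^\times$.

\begin{lem}
\label{arcs}
Let $s$ be a point of $\Spec R/p$, and let $\eta$ be a nonzero element of a finite projective $S$-module. For a suitable $W$ there is a map $R\to W[[z]]$, centred at $s$, with the following properties.
\begin{enumerate}
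\item It extends to a map $S\to\cO_\cE$, under which $\eta$ has nonzero image.
\item The composite $B\to S\to\cO_\cE$ lands in some $\cA_\epsilon$.
\end{enumerate}
\end{lem}
\begin{proof}
After dividing by a power of $p$, we may assume that $\eta$ is nonzero modulo $p$. Choose a formal curve in $\Spec R/p$ through $s$ whose generic point is ordinary and is not a zero of $\eta$. Lift it to $W[[z]]$ by smoothness. This gives (1).

The image of $v$ is nonzero modulo $p$. By Weierstrass preparation it is a power $z^e$ times a unit of $\cA_\epsilon$, once $\epsilon$ is close to $1$. If $\epsilon$ is so close to $1$ that $pz^{-4e}\in\cA_\epsilon$, then $R[p/v^4]$ maps to $\cA_\epsilon$, and so does its completion.
\end{proof}

\begin{prop}
\label{N}
If there is a point of height $1<h<\infty$, then $N=U_{n-2}[1/p]$.
\end{prop}
\begin{proof}
We first show that $N$ has corank at least two. If not, there are $\eta_1,\dots,\eta_b\in\cK$, with $b=\rk H-1$, whose wedge product $\eta$ is nonzero in $\wedge^bH_S$. Apply (\ref{arcs}) to $\eta$ and a point $s$ of height $h$. The image of $\eta$ is a nonzero vector of analytic functions on an annulus. So it is nonzero at some point $z_0$ of the annulus, defined over a finite extension $K$ of $W[1/p]$.

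Evaluation at $z_0$ is a homomorphism $B\to\cO_K$, and its restriction $x:R\to\cO_K$ reduces to $s$. The images of the $\eta_i$ are linearly independent and lie in the kernel of $\ell_x$. This contradicts (\ref{corank}).

By (\ref{theta}) and (\ref{parabolic}), either $N=U_{n-2}[1/p]$ or $N\subset U_{n-3}[1/p]$. In the second case $\theta$ maps into $U_{n-3}[1/p]$, which is excluded by (\ref{yukawa}).
\end{proof}

\subsubsection{}
We now finish the proof of (\ref{main}). Suppose that there is a realisation, and let $s'$ be any point. We must show that $\Ha_2(s')\neq0$. After replacing $\Spf R$ by a principal open containing both $s'$ and a point of height $1<h<\infty$, we may assume that $F^n$ is free, so that (\ref{N}) applies. We use Dwork's trick, in the manner of de Jong \cite{dj2}.

The rank of $U_{n-2}$ is $\rho=\rho_{n-1}$. Choose $\rho$ elements of $\cK$ whose wedge product is nonzero over $S$, and apply (\ref{arcs}) to this product and $s'$. Let $M$ be the pullback of the $F$-crystal $H$ to $W[[z]]$, on which we use the lift of Frobenius $\sigma(z)=z^p$. Our elements span a subspace $N^\dagger\subset M\otimes\cE^\dagger$ with
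$$N^\dagger\otimes\cE=U_{n-2}\otimes\cE .$$
Thus $N^\dagger$ is the intersection of $M\otimes\cE^\dagger$ with $U_{n-2}\otimes\cE$. It is therefore stable under $\nabla$ and $\varphi$, and the determinant of $\varphi$ on it has valuation $\nu_{n-1}$.

Let $M_0=(M/z)[1/p]$ be the isocrystal at $s'$. Dwork's trick gives an isomorphism $M\otimes\cR\cong M_0\otimes\cR$ respecting $\nabla$ and $\varphi$, where the connection on the right is trivial. The constants of the fraction field of $\cR$ are $W[1/p]$. So the horizontal direct summand $N^\dagger\otimes\cR$ equals $V\otimes\cR$ for a unique subspace $V\subset M_0$, which is stable under $\varphi$.

A basis of $\wedge^\rho V$ and a basis of $\wedge^\rho N^\dagger$ differ by some $u\in\cR^\times=(\cE^\dagger)^\times$, and $\sigma(u)/u$ has valuation zero. Hence the slopes of $V$ add up to $\nu_{n-1}$. The Newton polygon at $s'$ lies on or above the Hodge polygon, so it passes through $(\rho_{n-1},\nu_{n-1})$. By (\ref{hasse}), $\Ha_{n-1}(s')\ne0$ and so $\Ha_2(s')\ne0$. This completes the proof of (\ref{main}).

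\subsection{Application to hypersurfaces}

\subsubsection{}
Put $d=n+2$, and let $\cS$ be the scheme of smooth hypersurfaces of degree $d$ in $\bP^{n+1}$. The quotient $\cM=[\cS/PGL_d]$ is a smooth separated Deligne--Mumford stack \cite{ben}. Let $\fM$ be its $p$-adic completion, take $H$ to be the primitive cohomology of the universal family, and let $\fM^\circ\subset\fM$ be the locus where $\Ha_2$ is invertible.

\begin{lem}
\label{hyp large}
The family over any chart of $\fM$ is large and versal.
\end{lem}
\begin{proof}
Since $n\ge3$, the tangent space of $\cM$ at a hypersurface $X$ is $H^1(X,T_X)$. Contraction with a volume form identifies it with $H^1(X,\Omega^{n-1})$, so the family is versal. The primitive Hodge numbers other than $h^0$ and $h^n$ all exceed two, and the general hypersurface in characteristic $p$ is ordinary \cite{ill}. This gives conditions (3) and (1) of (\ref{large}).

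The crystalline cohomology of a smooth proper family over a smooth base comes from an overconvergent $F$-isocrystal \cite{amb}. It has the same Frobenius polynomials as the $\ell$-adic cohomology. The geometric monodromy group of the primitive $\ell$-adic cohomology over $\cS_{\Fpb}$ is the full symplectic or orthogonal group \cite[11.4.9]{ks}. Its identity component does not change on passing to a dense open subset of a chart.

By \cite[1.2.1]{da1}, compatible semisimple $\ell$-adic sheaves and overconvergent $F$-isocrystals have arithmetic monodromy groups whose identity components are forms of the same split group. Comparing dimensions of derived groups, the arithmetic monodromy group of our isocrystal contains $G$. The geometric monodromy group is a normal subgroup with commutative quotient, so it too contains $G$.
\end{proof}

Below we use the fact that the singular forms of given degree in a given number of variables make up an irreducible hypersurface.

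\begin{lem}
\label{heights}
The special fibre of $\fM$ has points of height two, and its points of height greater than two form a closed subset of codimension at least two.
\end{lem}
\begin{proof}
By \cite{sti}, the formal group of the hypersurface $f=0$ has a coordinate with logarithm $\sum\beta_mt^m/m$, where $\beta_m$ is the coefficient of $(x_0\cdots x_{n+1})^{m-1}$ in $f^{m-1}$. This defines a formal group law over the affine space of all forms $f$. Let $v_1$ and $v_2$ be the coefficients of $t^p$ and $t^{p^2}$ in its $p$-series modulo $p$. They are homogeneous polynomials of positive degree in the coefficients of $f$.

On the linear subspace of forms $f=c(x_0,x_1,x_2)\,x_3\cdots x_{n+1}$, they restrict to the corresponding polynomials for the plane cubic $c$. These have no common zero at a smooth cubic, nor at $x_0x_1x_2$. So their common zeros have codimension at least two in this subspace. It follows that $v_1$ and $v_2$ have no common factor.

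Finally $v_1$ is nonzero at the singular form $x_0\cdots x_{n+1}$. Hence the general point of every component of $v_1=0$ is a smooth hypersurface of height two.
\end{proof}

\begin{lem}
\label{zero}
There is a smooth hypersurface of degree $d$ in $\bP^{n+1}$ over $\Fpb$ with $\Ha_2=0$.
\end{lem}
\begin{proof}
Recall that the primitive cohomology of a Fermat hypersurface of degree $d$ is a sum of eigenlines for the diagonal automorphisms. They are indexed by tuples $(a_i)$ with $0<a_i<d$ and $d\mid\sum a_i$. With a suitable sign convention, the line $(a_i)$ has Hodge weight $\sum a_i/d-1$, and Frobenius multiplies the indices by $p$ modulo $d$.

Suppose first that $p\not\equiv1\bmod d$, and take the Fermat $n$-fold. If $\Ha_2\ne0$, then $U_1$ is stable under automorphisms, being the part of slope at most one. So it is the sum of the lines of weight at most one. The line $(j,\dots,j)$ has weight $j-1$. Hence $\{1,2\}\subset\Z/d$ is stable under multiplication by $p$, which is false as $d\geq5$.

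Now let $p=de+1$. For a squarefree binary form $f(u,w)$ of degree $d$, consider the curve $C$, the Fermat $(n-1)$-fold $Y$ and the smooth $n$-fold $X$ given by
$$y^d=f(u,w),\qquad z^d=x_0^d+\dots+x_{n-1}^d,\qquad f(u,w)=x_0^d+\dots+x_{n-1}^d.$$
By the inductive structure of Katsura and Shioda \cite[\S1]{ksh}, $H^n(X)$ contains
$$\big(H^1(C)\otimes H^{n-1}_{prim}(Y)\big)^{\mu_d},$$
where $\mu_d$ scales $y$ and $z$. As $p\equiv1\bmod d$, each eigenline of $Y$ has slope equal to its Hodge weight. For $0<a<d$, the number $2d-a$ is a sum of $n$ integers strictly between $0$ and $d$. So every nontrivial character of $\mu_d$ occurs on an eigenline of slope one. Consequently, if $C$ is not ordinary then $X$ has a slope strictly between $1$ and $2$, and $\Ha_2=0$ by (\ref{hn}).

It remains to choose $f$. In the chart $w=1$, the Cartier operator kills the regular differential $du/y^2$ if and only if the coefficient $a(f)$ of $(uw)^{p-1}$ in $f^{2e}$ is zero. If $d$ is even, then $a(f)=1$ for $f=(uw)^{d/2}$. If $d$ is odd, then $a(f)=\binom{2e}{e}\neq0$ for $f=(uw)^{(d-1)/2}(u+w)$. So $a$ is a nonconstant polynomial which does not vanish identically on the discriminant locus, and it therefore has a squarefree zero.
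\end{proof}

\begin{thm}
\label{hyp thm}
\begin{enumerate}
\item The universal family over $\fM^\circ$ has a realisation.
\item Let $\fU\subset\fM$ be an open substack containing a point of height $1<h<\infty$. The family over $\fU$ has a realisation if and only if $\fU\subset\fM^\circ$.
\item There is no realisation over any open substack containing all points of height at most two.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1), and with it one direction of (2), follows from (\ref{lurie}) and (\ref{hyp large}).

Any two points of $\fU$ lie in the image of a single chart. Indeed, choose points of $\cS_{\Fpb}$ above them, and intersect $d^2-1$ general hypersurfaces of large degree through both. The result is irreducible by Bertini's theorem, and it is transverse to the $PGL_d$-orbits at the two points. Descend it to a finite field, lift its equations to the Witt vectors, and complete a small affine open containing the two points. Now take one of the points to have height $1<h<\infty$. By (\ref{main}), a realisation over $\fU$ forces the other to lie in $\fM^\circ$. This proves (2).

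By (\ref{zero}), the zeros of $\Ha_2$ form a nonempty divisor. By (\ref{heights}), this divisor contains a point of height at most two, and points of height exactly two exist. So (3) follows from (2).
\end{proof}

The charts in this proof can be chosen to be completions of affine schemes \'etale over $\cM_{\Z_{(p)}}$. Since one can $p$-complete an $E_\infty$-ring, (3) also rules out an uncompleted realisation over $\Z_{(p)}$, or over $\Z[1/N]$ for any $N$.

Finally, we check that the sheaf on $\fM^\circ$ reaches beyond height one.

\begin{prop}
\label{nonvacuous}
For fixed $n$ and all sufficiently large $p$, the stack $\fM^\circ$ has points of height two.
\end{prop}
\begin{proof}
We work with $\cS$ over $\Z[1/2d]$. Let $\cF\to\cS$ be the bundle of isotropic flags $C_0\subset C_1\subset H$ of ranks $1$ and $r+1$. Let $Z\subset\cF$ be the subscheme where the determinants of $C_0\to H/F^1$ and $C_1\to H/F^2$ both vanish.

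Once $m!$ is inverted, the connection extends a geometric point $c$ of $\cF$ uniquely to a horizontal section modulo $\mathfrak m^m$. Here $\mathfrak m$ is the ideal of the image of $c$ in its geometric fibre of $\cS$. Let $\Theta_m$ be the set of $c$ such that, for every $m'\le m$, the pullback of $Z$ modulo $\mathfrak m^{m'}$ has at least the length that a smooth divisor would have. This set is closed, by semicontinuity. In characteristic zero the decreasing sequence $\Theta_m$ stabilises, say at $m_0$.

We claim that $\Theta_{m_0}$ does not dominate $\cS$. A complex point of $\Theta_{m_0}$ above $s\in\cS(\mathbb C)$ is a flat flag whose two determinants vanish along an analytic divisor through $s$. In the flag variety of Hodge filtrations, these determinants define two distinct Schubert divisors, which meet in codimension two. The Ax--Schanuel theorem \cite[1.1]{bt} says that an intersection with the graph of the period map of greater than expected dimension projects into a proper weak Mumford--Tate subvariety. So our divisor lies in such a subvariety. Since the connected monodromy group $G$ is almost simple, a proper weak Mumford--Tate subvariety through a Hodge generic point lies in a fibre of the period map, and these fibres have codimension $r>1$. So $s$ is not Hodge generic, and the claim follows because $\cF\to\cS$ is proper.

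Thus for large $p$ the image of $\Theta_{m_0}$ in $\cS_{\Fpb}$ lies in a hypersurface whose degree is bounded independently of $p$. The conjugate filtration is a horizontal section of $\cF$ in characteristic $p$. So any common component of the divisors $\Ha_1=0$ and $\Ha_2=0$ lies in that hypersurface.

On the other hand, the reduced hypersurface $v_1=0$ of (\ref{heights}) has degree at least $\lfloor p/12\rfloor$. Indeed, its intersection with the space of plane cubics has a component for each supersingular $j$-invariant. For large $p$, some component of $\Ha_1=0$ is therefore not contained in $\Ha_2=0$. Its general point has height two by (\ref{heights}).
\end{proof}

\end{document}
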